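\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\Class}{\mathcal{C}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Sad}{\mathcal{S}^{\alpha,\delta}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\inter}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Newton's algorithm for generated Jacobian equations]{A short convergence proof of the damped Newton algorithm for Generated Jacobian Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

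\begin{document}

\begin{abstract}
Gallou\"et, Mérigot and Thibert [Calc. Var. PDE (2022), 49] proved that a damped Newton algorithm for semi-discrete generated Jacobian equations converges globally at a linear rate. We give a short, self-contained proof of their theorem. It uses no flow of vector fields, no co-area formula, no adjacency graph and no Perron--Frobenius argument, and it only requires a generating function of class $\Class^1$ instead of $\Class^2$.
\end{abstract}

\maketitle

\section{Introduction}
Generated Jacobian equations, due to N.~Trudinger~\cite{Tru}, form a class of Monge--Ampère type equations which covers both optimal transport and near-field optics. This note deals with their \emph{semi-discrete} version. A population of customers is distributed according to a density $\mu$, there are $N$ products $y_1,\dots,y_N$, and a customer $x$ who buys $y_i$ at the price $\psi_i$ gets the utility $G(x,y_i,\psi_i)$. The customers who prefer $y_i$ form the \emph{Laguerre cell} $\Lag_i(\psi)$, whose mass is denoted $H_i(\psi)$. Given a supply $\nu\in\R^N$, one looks for prices such that $H(\psi)=\nu$.

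This equation can be solved by changing one price at a time, as done by Abedin and Gutiérrez~\cite{AG} in the spirit of Oliker and Prussner~\cite{OP}. Damped Newton methods are much faster in practice. Their global convergence was established by Mirebeau~\cite{Mir} for a discrete Monge--Ampère equation, by Kitagawa, Mérigot and Thibert~\cite{KMT} for optimal transport, and by Gallou\"et, Mérigot and Thibert~\cite{GMT} for generated Jacobian equations. Our purpose is to simplify the proof of this last result, which is Theorem~\ref{th:main} below.

\subsection*{Semi-discrete optimal transport.}
When $G(x,y,v)=-c(x,y)-v$, the convergence rests on two facts: $H$ is of class $\Class^1$, and the kernel of $\D H$ is a line as long as every cell has positive mass. In~\cite{KMT,MT}, the entries of $\D H$ are written as integrals over the interfaces between cells by the co-area formula. Their continuity is then obtained by carrying one interface onto another along the flow of a vector field; see also~\cite{GKL}. The kernel is studied through the adjacency graph of the cells.

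\subsection*{Generated Jacobian equation.}
For a general $G$, the proof of~\cite{GMT} composes two flows, because an interface depends on both prices and not only on their difference. It then shows that removing a closed $\Haus^{d-1}$-negligible set does not disconnect a domain, deduces that the adjacency graph is connected, and applies a Perron--Frobenius argument to the non-symmetric matrix $\D H$. We replace all of this by two observations.
\begin{itemize}
\item When a single price varies, each of the other cells has a single moving wall. This wall is locally a graph over a \emph{fixed} ball of $\R^{d-1}$, so that the existence and the continuity of the derivative both follow from dominated convergence.
\item When some prices decrease at a linear rate and the other ones do not decrease, the union of the discounted cells absorbs a layer of width of order $t$ in time $t$. This layer has mass at least $ct$, because it must be crossed by all small translates of a path entering the union. The non-degeneracy of $\D H$ follows at once, without any formula for its entries.
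\end{itemize}

The general plan, the idea of isolating one inequality in the definition of a cell, and the arguments of Section~\ref{sec:algo} come from~\cite{KMT,GMT}. Differentiating an integral over a set defined by inequalities is a classical subject, see for instance~\cite{Ury}. Summing the demands for the products whose price decreases is a familiar device in economics, used notably by Berry, Gandhi and Haile~\cite{BGH} to invert demand systems. Averaging over translated paths is a standard way to prove isoperimetric-type bounds, and bounds of this type already appear in~\cite[\S5]{KMT}, where a Poincaré--Wirtinger inequality is assumed and applied to the adjacency graph. Our contribution is to combine these elementary devices into a direct proof.

Section~\ref{sec:GJE} fixes the setting and Section~\ref{sec:num} contains the proof. None of the results quoted above is used in it.

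\section{Semi-discrete generated Jacobian equation}\label{sec:GJE}
We fix a bounded open set $\Omega\subset\R^d$, a compact set $X\subset\Omega$ and a set $Y=\{y_1,\dots,y_N\}$ of $N\geq2$ points (for $N=1$ there is nothing to solve). The source is a probability measure $\mu=\rho\,dx$, where $\rho$ is continuous on $X$ and is extended by zero outside $X$; it may thus jump across $\partial X$. The target is a vector $\nu\in\R^N$ with positive entries whose sum is one.

\medskip
\noindent\textbf{Notations.} We write $\Haus^k$ for the Hausdorff measure of dimension $k$, $\chi_A$ for the indicator function of $A$ and $\|\cdot\|$ for the Euclidean norm. The canonical basis of $\R^N$ is $(e_i)$, and $\1=(1,\dots,1)$.

\subsection{Generating function}
\begin{definition}[Generating function]\label{def:G}
A \emph{generating function} is a map $G:\Omega\times Y\times\R\to\R$ such that
\begin{gather}
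\forall y\in Y,\quad G(\cdot,y,\cdot)\in\Class^1(\Omega\times\R),\tag{Reg}\label{Reg}\\
\partial_vG<0\quad\text{on }\Omega\times Y\times\R,\tag{Mono}\label{Mono}\\
\forall x\in\Omega,\quad (y,v)\mapsto(G(x,y,v),\nabla_xG(x,y,v))\text{ is injective},\tag{Twist}\label{Twist}\\
\forall y\in Y,\quad \inf_{x\in\Omega}G(x,y,v)\to+\infty\text{ as }v\to-\infty.\tag{UC}\label{UC}
\end{gather}
\end{definition}

\begin{remark}
The convergence theorem of~\cite{GMT} also assumes that $G$ is $\Class^2$ and that $\nabla_xG$ is bounded when $v$ is bounded. We need neither assumption.
\end{remark}

\subsection{Laguerre cells}
For $\psi\in\R^N$ and $i\neq j$, we set
\[
f_{ij}(x,\psi)=G(x,y_i,\psi_i)-G(x,y_j,\psi_j),\qquad
\Gamma_{ij}(\psi)=\{x\in\Omega\mid f_{ij}(x,\psi)=0\}.
\]

\begin{definition}[Laguerre cells and mass function]
The \emph{Laguerre cells} and the \emph{mass function} $H:\R^N\to\R^N$ are given by
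\[
\Lag_i(\psi)=\{x\in\Omega\mid\forall j\neq i,\ f_{ij}(x,\psi)\geq0\},\qquad H_i(\psi)=\mu(\Lag_i(\psi)).
\]
The \emph{semi-discrete generated Jacobian equation} is $H(\psi)=\nu$.
\end{definition}

By \eqref{Twist}, $\nabla_xf_{ij}(\cdot,\psi)$ does not vanish on $\Gamma_{ij}(\psi)$, which is therefore a $\Class^1$ hypersurface and is Lebesgue-negligible. The cells thus cover $\Omega$ with negligible overlaps, and
\begin{equation}\label{eq:mass}
H_1+\dots+H_N=1.
\end{equation}

\begin{definition}[Genericity~\cite{GMT}]
The function $G$ is \emph{generic} if, for all $\psi\in\R^N$,
\begin{align}
\Haus^{d-1}(\Gamma_{ij}(\psi)\cap\Gamma_{ik}(\psi))&=0\quad\text{for distinct }i,j,k,\tag{$\mathrm{Gen}_\Omega^Y$}\label{GenO}\\
\Haus^{d-1}(\Gamma_{ij}(\psi)\cap\partial X)&=0\quad\text{for distinct }i,j.\tag{$\mathrm{Gen}_{\partial X}^Y$}\label{GenX}
\end{align}
\end{definition}

\section{Resolution of the generated Jacobian equation}\label{sec:num}
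From now on, $G$ is a generic generating function. We show that $H$ is $\Class^1$ in Section~\ref{sec:reg} and that $\D H$ is non-degenerate in Section~\ref{sec:ker}. The convergence theorem is deduced in Section~\ref{sec:algo}.

\subsection{$\Class^1$-regularity of $H$}\label{sec:reg}
\begin{proposition}\label{prop:C1}
The function $H$ is of class $\Class^1$ on $\R^N$, and $\mu(\partial X)=0$.
\end{proposition}

Both assertions come from the next lemma, in which only one wall moves.

\begin{lemma}[Moving wall]\label{lem:wall}
Let $i\neq j$, and let $w:\Omega\times\R^N\to\R$ be a bounded Borel function which vanishes for $x\notin X$ and does not depend on $\psi_j$. Assume that, for every $\psi$, $w$ is continuous at $(x,\psi)$ for $\Haus^{d-1}$-almost every $x\in\Gamma_{ij}(\psi)$. Then
\[
F(\psi)=\int_{\{f_{ij}(\cdot,\psi)\geq0\}}w(x,\psi)\,dx
\]
has a partial derivative $\partial F/\partial\psi_j$, which is continuous on $\R^N$. This derivative vanishes at $\psi$ if $w(\cdot,\psi)=0$ $\Haus^{d-1}$-almost everywhere on $\Gamma_{ij}(\psi)$.
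\end{lemma}

\begin{proof}
\textbf{Step 1. Localization.} We work near a fixed $\bar\psi\in\R^N$. For each $\bar x\in X$, there are an open neighborhood $Q\subset\Omega$ of $\bar x$ and an open ball $W$ centered at $\bar\psi$ for which one of the following holds.
\begin{itemize}
\item[(a)] The function $f_{ij}$ has a constant non-zero sign on $Q\times W$.
\item[(b)] In suitable orthonormal coordinates $x=(z,s)\in\R^{d-1}\times\R$, the set $Q$ is the product of a ball $U$ and an interval $J$, and $f_{ij}(z,s,\psi)$ has the same sign as $h(z,\psi)-s$ on $Q\times W$, for some $\Class^1$ function $h:U\times W\to J$ with bounded gradient.
\end{itemize}
Indeed, (a) follows from continuity if $f_{ij}(\bar x,\bar\psi)\neq0$. Otherwise $\nabla_xf_{ij}(\bar x,\bar\psi)\neq0$, and (b) is the implicit function theorem. We cover $X$ by finitely many sets $Q$ and keep the smallest ball $W$. Multiplying $w$ by a continuous partition of unity in $x$ preserves the hypotheses, so we may assume that $w$ vanishes for $x$ outside a single $Q$. In case (a), $\partial F/\partial\psi_j=0$ on $W$, and we are left with case (b).

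\medskip
\noindent\textbf{Step 2. Dominated convergence.} Let $\psi\in W$. As $w$ does not depend on $\psi_j$, Fubini's theorem gives, for small $t\neq0$,
\[
\frac{F(\psi+te_j)-F(\psi)}{t}=\int_U\left(\frac1t\int_{h(z,\psi)}^{h(z,\psi+te_j)}w(z,s,\psi)\,ds\right)dz.
\]
The term in parentheses is bounded by $\sup|w|\,\sup\|\nabla h\|$. The projection $(z,s)\mapsto z$ is $1$-Lipschitz, so it maps $\Haus^{d-1}$-negligible sets to negligible subsets of $\R^{d-1}$. Hence $w$ is continuous at $(z,h(z,\psi),\psi)$ for almost every $z\in U$, and dominated convergence yields
\begin{equation}\label{eq:dF}
\frac{\partial F}{\partial\psi_j}(\psi)=\int_U w(z,h(z,\psi),\psi)\,\frac{\partial h}{\partial\psi_j}(z,\psi)\,dz.
\end{equation}
For the same values of $z$, the bounded integrand of \eqref{eq:dF} is continuous at $\psi$. By dominated convergence again, $\partial F/\partial\psi_j$ is continuous at $\psi$. The last assertion is read on \eqref{eq:dF}, using the same projection.
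\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C1}]
For $j\neq i$, the mass $H_i$ is the function $F$ associated with
\[
w(x,\psi)=\rho(x)\prod_{k\neq i,j}\chi_{\{f_{ik}\geq0\}}(x,\psi).
\]
This function does not depend on $\psi_j$, and it is continuous at $(x,\psi)$ unless $x$ lies in $\partial X$ or in some $\Gamma_{ik}(\psi)$ with $k\neq i,j$. By genericity, Lemma~\ref{lem:wall} applies, so that $\partial H_i/\partial\psi_j$ exists and is continuous. By \eqref{eq:mass}, the same is true of $\partial H_j/\partial\psi_j$. Thus $H$ is $\Class^1$.

Now take $w=\chi_{\partial X}$, which vanishes near every point outside $\partial X$. By \eqref{GenX} and Lemma~\ref{lem:wall}, the Lebesgue measure of $\partial X\cap\{f_{ij}(\cdot,\psi)\geq0\}$ does not depend on $\psi_j$. By \eqref{UC}, this set is empty when $\psi_j$ is sufficiently negative, so it is always negligible. Exchanging $i$ and $j$ shows that the rest of $\partial X$ is negligible too.
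\end{proof}

\begin{remark}
The expression of $\D H$ given in~\cite{GMT} is needed to implement the algorithm, but plays no role in our proof. It can be recovered from \eqref{eq:dF}. The area element of the graph of $h(\cdot,\psi)$ is $\|\nabla_xf_{ij}\|\,|\partial_sf_{ij}|^{-1}dz$, and $\partial h/\partial\psi_j=|\partial_vG(x,y_j,\psi_j)|\,|\partial_sf_{ij}|^{-1}$. Hence, for $i\neq j$,
\[
\frac{\partial H_i}{\partial\psi_j}(\psi)=\int_{\Lag_i(\psi)\cap\Lag_j(\psi)}\frac{\rho(x)\,|\partial_vG(x,y_j,\psi_j)|}{\|\nabla_xf_{ij}(x,\psi)\|}\,d\Haus^{d-1}(x).
\]
\end{remark}

\subsection{Kernel and image of $\D H$}\label{sec:ker}
We now assume that the open set
\[
Z=\inter(X)\cap\{\rho>0\}
\]
is path-connected. Note that $\mu(Z)=1$ by Proposition~\ref{prop:C1}.

\begin{proposition}\label{prop:ker}
If $H_i(\psi)>0$ for all $i$, then $\D H(\psi)$ is a bijection from $\{u\in\R^N\mid u_1=0\}$ onto $\1^\perp$.
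\end{proposition}

The connectedness of $Z$ is used only through the following estimate.

\begin{lemma}[Mass of a layer]\label{lem:layer}
Let $\phi:Z\to\R$ be locally Lipschitz and take both positive and negative values. Then there exists $c>0$ such that the layer $S_t=\{-t\leq\phi<0\}$ satisfies $\mu(S_t)\geq ct$ for all small $t>0$.
\end{lemma}

\begin{proof}
Let $\sigma:[0,1]\to Z$ be a piecewise affine path with $\phi(\sigma(0))<0<\phi(\sigma(1))$. Choose $t_0>0$ and a closed ball $B$ centered at the origin, both small enough that the compact tube $T=\sigma([0,1])+B$ lies in $Z$ and that
\[
\forall b\in B,\qquad \phi(\sigma(0)+b)\leq-t_0,\qquad\phi(\sigma(1)+b)\geq0.
\]
On $T$, the density $\rho$ is bounded below by some $m>0$ and $\phi$ is Lipschitz. The functions $s\mapsto\phi(\sigma(s)+b)$ are therefore $L$-Lipschitz, with $L$ independent of $b\in B$. For $t\leq t_0$, each of them takes all the values in $[-t,0[$, so each path $\sigma+b$ spends a time at least $t/L$ in $S_t$. Integrating over $b$ and using Fubini's theorem, we get
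\[
\frac{m\Haus^d(B)}{L}\,t\leq\int_0^1\int_B(\rho\chi_{S_t})(\sigma(s)+b)\,db\,ds\leq\mu(S_t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ker}]
By \eqref{eq:mass}, $\D H(\psi)$ takes its values in $\1^\perp$. Both spaces have dimension $N-1$, so it suffices to prove that $\D H(\psi)u\neq0$ when $u\neq0$ and $u_1=0$. Replacing $u$ by $-u$ if necessary, the set $I=\{i\mid u_i<0\}$ is non-empty, and it does not contain $1$. Define
\[
\phi_t(x)=\max_{i\in I}G(x,y_i,\psi_i+tu_i)-\max_{j\notin I}G(x,y_j,\psi_j+tu_j).
\]
The set $\{\phi_t\geq0\}$ is the union of the cells $\Lag_i(\psi+tu)$ for $i\in I$. By \eqref{Mono} and the compactness of $X$, there is $a>0$ such that, for $x\in X$ and $t\in[0,1]$, each term of the first maximum has $t$-derivative at least $a$, while each term of the second one is non-increasing in $t$. Thus $\phi_t\geq\phi_0+at$ on $X$, and
\begin{equation}\label{eq:gain}
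\begin{aligned}
\sum_{i\in I}\big(H_i(\psi+tu)-H_i(\psi)\big)&=\mu(\{\phi_t\geq0\})-\mu(\{\phi_0\geq0\})\\
&\geq\mu(\{-at\leq\phi_0<0\}).
\end{aligned}
\end{equation}
The function $\phi_0$ is locally Lipschitz. Since all the cells have positive mass and the sets $\Gamma_{ij}(\psi)$ are negligible, both $\{\phi_0>0\}$ and $\{\phi_0<0\}$ have positive mass, and so they meet $Z$. By Lemma~\ref{lem:layer}, the right-hand side of \eqref{eq:gain} is at least $cat$ for small $t>0$. Dividing by $t$ and letting $t\to0$, we obtain $\sum_{i\in I}(\D H(\psi)u)_i\geq ca>0$.
\end{proof}

\subsection{Damped Newton algorithm}\label{sec:algo}
As in~\cite{GMT}, the iterates are kept in the set
\[
\Sad=\{\psi\in\R^N\mid\psi_1=\alpha\text{ and }\forall i,\ H_i(\psi)\geq\delta\},
\]
where $\alpha$ is chosen so that, for some $\gamma\in\R$,
\begin{equation}\label{eq:alpha}
\min_{x\in X}G(x,y_1,\alpha)>\max_{(x,y)\in X\times Y}G(x,y,\gamma).
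\end{equation}
By \eqref{UC}, every sufficiently negative $\alpha$ is suitable.

\begin{lemma}[Admissible set]\label{lem:compact}
Under \eqref{eq:alpha}, the set $\Sad$ is compact for every $\delta>0$.
\end{lemma}

\begin{proof}
It is closed because $H$ is continuous. By \eqref{UC}, there is $\beta\in\R$ such that $\min_{X\times Y}G(\cdot,\cdot,\beta)>\max_XG(\cdot,y_1,\alpha)$. Let $\psi_1=\alpha$ and $i\geq2$. By \eqref{Mono}, $\Lag_i(\psi)$ misses $X$ if $\psi_i\geq\gamma$, and $\Lag_1(\psi)$ misses $X$ if $\psi_i\leq\beta$. Hence $\Sad\subset\{\alpha\}\times[\beta,\gamma]^{N-1}$.
\end{proof}

\begin{algorithm}[ht]
\caption{Damped Newton algorithm of~\cite{GMT}}\label{algo}
\begin{algorithmic}[1]
\Require $\epsilon>0$ and $\psi^0\in\Sad$, with $0<\delta\leq\frac12\min_i\nu_i$
\State $k\gets0$
\While{$\|H(\psi^k)-\nu\|>\epsilon$}
\State Solve $\D H(\psi^k)u^k=H(\psi^k)-\nu$ with $u^k_1=0$
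\State Let $\tau^k$ be the largest $\tau\in\{1,\frac12,\frac14,\dots\}$ such that
\[
\psi^k-\tau u^k\in\Sad\quad\text{and}\quad\|H(\psi^k-\tau u^k)-\nu\|\leq\Big(1-\frac\tau2\Big)\|H(\psi^k)-\nu\|
\]
\State $\psi^{k+1}\gets\psi^k-\tau^ku^k$ and $k\gets k+1$
\EndWhile
\State\Return $\psi^k$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Linear convergence]\label{th:main}
Suppose that
\begin{itemize}
\item $G$ satisfies \eqref{Reg}, \eqref{Mono}, \eqref{Twist}, \eqref{UC}, \eqref{GenO} and \eqref{GenX};
\item $\rho$ is a continuous probability density on the compact set $X\subset\Omega$, and $\inter(X)\cap\{\rho>0\}$ is path-connected;
\item $\alpha$ satisfies \eqref{eq:alpha} or, more generally, $\Sad$ is compact.
\end{itemize}
Then every step of Algorithm~\ref{algo} is well defined, and there is $\tau^*\in\,]0,1]$, independent of $\psi^0\in\Sad$ and of $\epsilon$, such that
\[
\|H(\psi^k)-\nu\|\leq\Big(1-\frac{\tau^*}{2}\Big)^k\|H(\psi^0)-\nu\|.
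\]
The algorithm therefore stops after finitely many iterations.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:C1} and~\ref{prop:ker} and by compactness,
\[
\kappa=\min\{\|\D H(\psi)u\|\mid\psi\in\Sad,\ u_1=0,\ \|u\|=1\}>0.
\]
Since $\D H$ is uniformly continuous on bounded sets, there is $\eta>0$ such that, for $\psi\in\Sad$ and $\|p\|\leq\eta$,
\begin{equation}\label{eq:taylor}
\|H(\psi+p)-H(\psi)-\D H(\psi)p\|\leq\frac{\kappa\delta}{2}\|p\|.
\end{equation}
Let $\psi\in\Sad$ and $r=H(\psi)-\nu$. As a difference of probability vectors, $r$ belongs to $\1^\perp$ and $\|r\|\leq2$. By Proposition~\ref{prop:ker}, there is a unique $u$ with $\D H(\psi)u=r$ and $u_1=0$, and $\|u\|\leq\|r\|/\kappa$. If $\tau\in\,]0,1]$ satisfies $\tau\|r\|\leq\kappa\eta$, then \eqref{eq:taylor} applies to $p=-\tau u$ and gives
\[
H(\psi-\tau u)=(1-\tau)H(\psi)+\tau\nu+R,\qquad\|R\|\leq\frac{\tau\delta}{2}\|r\|.
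\]
Using $\nu_i\geq2\delta$ and $\|r\|\leq2$ in the first line below, and $\delta\leq1$ in the second one, we find
\begin{align*}
H_i(\psi-\tau u)&\geq(1-\tau)\delta+2\tau\delta-\tau\delta=\delta,\\
\|H(\psi-\tau u)-\nu\|&\leq(1-\tau)\|r\|+\frac\tau2\|r\|=\Big(1-\frac\tau2\Big)\|r\|.
\end{align*}
Such a $\tau$ thus passes both tests of the algorithm. This is the case of every $\tau\leq\min(1,\kappa\eta/2)$, so that $\tau^k\geq\tau^*:=\frac12\min(1,\kappa\eta/2)$ for all $k$. The estimate follows by induction.
\end{proof}

The remaining remarks are not needed for the theorem.

\begin{remark}[Superlinear convergence]
Run the algorithm with $\epsilon=0$ and set $r^k=H(\psi^k)-\nu$. Since $\|\psi^{k+1}-\psi^k\|\leq\|r^k\|/\kappa$, the iterates converge to a solution of $H(\psi)=\nu$. As soon as $\|r^k\|\leq\kappa\eta$, the proof shows that $\tau^k=1$. Then $r^{k+1}$ is the remainder $R$, which is $o(\|r^k\|)$ by uniform continuity of $\D H$. This accounts for the superlinear rate observed numerically in~\cite{GMT}.
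\end{remark}

\begin{remark}[Initialization]
Under \eqref{eq:alpha}, $\Sad$ is non-empty for small $\delta$, by the following variant of a construction of~\cite{GMT}. Start from $\psi=(\alpha,\gamma,\dots,\gamma)$, for which $H(\psi)=e_1$, and lower $\psi_2,\dots,\psi_N$ in turn. When $\psi_i$ decreases from $\gamma$, the mass $H_i$ goes continuously from $0$ to $1$, and each other cell loses a mass at most $H_i$. Stopping when $H_i$ is positive and small enough therefore keeps $H_1,\dots,H_{i-1}$ positive.
\end{remark}

\begin{remark}[Choice of $\alpha$]
Some restriction on $\alpha$ is necessary. Let $\mu$ be uniform on the closed unit disk $X\subset\R^2$, and let $N=2$, $G(x,y_1,v)=-v$ and $G(x,y_2,v)=x_1+e^{-v}$. The first two hypotheses of Theorem~\ref{th:main} hold and $\mathcal{S}^{0,1/8}$ is non-empty. However, $H_2(\psi)>1/2$ whenever $\psi_1=0$, so that $\nu=(3/4,1/4)$ cannot be approached with $\alpha=0$.
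\end{remark}

\end{document}
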